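\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\cl}{\mathrm{cl}}

\title{Strong modeling limits of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the conjecture of Ne\v{s}et\v{r}il and Ossona de Mendez that every first-order convergent sequence from a nowhere dense graph class has a modeling limit satisfying the strong finitary mass transport principle. First, we show that the conjecture is false, already for graphs of locally bounded tree-width. Second, by controlling how a single vertex relates to indiscernible copies of another, we prove it for classes of bounded expansion and for their first-order transductions. In particular, it holds for planar graphs.
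\end{abstract}

\maketitle

\section{Introduction}

A sequence of finite graphs is \emph{FO-convergent} if, for each first-order formula, the probability that it holds of randomly chosen vertices converges. One would like to represent the limit by a \emph{modeling}, i.e.\ a graph on a standard probability space in which all definable sets are Borel. Ideally the measure should also obey the double counting available in finite graphs, so that, for example, two sets joined by a perfect matching have the same measure. This requirement is the \emph{strong finitary mass transport principle}, and modelings that meet it are called \emph{strong}. In bounded degree, it is what makes a modeling a graphing.

Every FO-convergent sequence from a nowhere dense class has a modeling limit. This was stated in \cite{NO19}, with a gap in the proof, and was proved for all monadically stable classes in \cite{BNO}. Ne\v{s}et\v{r}il and Ossona de Mendez conjectured that the limit can always be chosen strong \cite[Conjecture 6.1]{NO19} (see also \cite[Conjecture 1]{GKM}). This has been confirmed for bounded degree and bounded tree-depth \cite{NO20}, for trees \cite{NO16}, for bounded path-width \cite{GHK}, and for bounded tree-width \cite{GKM}. We give a counterexample and a positive result, in two independent sections. Both have parallels in the study of indiscernibles and distality in monadically NIP theories by Braunfeld and Laskowski \cite{BL}.

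In the first section we refute the conjecture. The counterexample also shows that the theorem of \cite{GKM} has no local version.

\begin{theorem}[Theorem \ref{thm:neg}] \label{thm:negintro}
There is a class of finite graphs that has locally bounded tree-width, and so is nowhere dense, and that contains an FO-convergent sequence with no strong modeling limit.
\end{theorem}

In \cite{BL}, planar graphs are separated from arbitrary nowhere dense classes by the existence of a distal expansion. The obstruction, which goes back to \cite{JNOS}, is a nowhere dense family of expanders: distality would provide homogeneous pairs of linear size, and the expanders have none. We turn such a family into an obstruction to strong limits. The role of distality is played by inner regularity, which gives every triangle-free Borel graph a finite triangle-free quotient accounting for most of its edges. We nest the expanders inside one another and tie their edges together with a binary tree. Mass transport along the tree then passes this quotient to an expander, which cannot have one.

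In the second section we turn to bounded expansion, where a positive answer was suggested as a possibility in \cite{GKM}. Our result also covers dense classes, and relations other than adjacency.

\begin{theorem}[Theorem \ref{thm:pos}] \label{thm:posintro}
Let $\CC$ be a graph class of structurally bounded expansion. Then every FO-convergent sequence from $\CC$ has a modeling limit in which every definable binary relation satisfies the mass transport principle.
\end{theorem}

One step of the proof resembles the Cut Lemma of \cite[Section 2.2]{BL}, by which a singleton in a monadically NIP theory can disturb an indiscernible sequence at only one place. The danger for mass transport is that a null set of vertices might pick out, one at a time, the vertices of a set of positive measure. So we place each random vertex among a continuum of indiscernible copies of itself. Another vertex can then pick out only one copy, up to interdefinability, and almost surely it does so only by being interdefinable with that copy. This reduces the principle to the invariance of the measure under a countable equivalence relation. We need a lemma that identifies the exceptional copy, and we prove it directly (Lemma \ref{lem:cut}).

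\begin{corollary}[Corollary \ref{cor:planar}]
Every FO-convergent sequence of planar graphs has a strong modeling limit. The same is true in every class excluding a topological minor, and in every monadically stable class of bounded twin-width.
\end{corollary}

\section{Not admitting a strong modeling limit}

We begin with the definitions used in both sections. Graphs are simple and non-empty, and ``definable'' means definable without parameters.

\begin{definition}
A \emph{modeling} is a graph $M$ on a standard Borel space, with a Borel probability measure $\nu$, such that every definable subset of every $M^k$ is Borel. For a formula $\phi(x_1,\dots,x_k)$, let $\langle\phi,M\rangle=\nu^{\otimes k}(\phi(M))$. For a sentence, this is its truth value. Finite graphs are given the uniform measure.

A sequence $(G_n)$ of finite graphs is \emph{FO-convergent} if $\langle\phi,G_n\rangle$ converges for every $\phi$. A modeling $M$ is a \emph{modeling limit} of it if $\langle\phi,G_n\rangle\to\langle\phi,M\rangle$ for every $\phi$.
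\end{definition}

As in \cite{NO19,BNO}, definable sets are required to be Borel, and not merely measurable for the completed measure. Our counterexample uses this. Since there are countably many formulas, every sequence has an FO-convergent subsequence.

\begin{definition}
A binary relation $R$ on a modeling satisfies the \emph{mass transport principle} if the following holds for all measurable $A,B\subseteq M$ and all $a,b\in\omega$. If each $x\in A$ has at least $a$ elements $y\in B$ with $R(x,y)$, and each $y\in B$ has at most $b$ elements $x\in A$ with $R(x,y)$, then $a\nu(A)\le b\nu(B)$.

A modeling is \emph{strong} if its edge relation satisfies this principle.
\end{definition}

\begin{definition}
An \emph{$r$-shallow subdivision} of a graph is obtained by subdividing each edge at most $r$ times. A graph class $\CC$ is \emph{nowhere dense} if for each $r$ there is a $t$ such that no member of $\CC$ has an $r$-shallow subdivision of $K_t$ as a subgraph. It has \emph{bounded expansion} if for each $r$ there is a bound on the average degree of the graphs that have an $r$-shallow subdivision occurring as a subgraph in $\CC$. It has \emph{locally bounded tree-width} if for each $r$ there is a bound on the tree-width of the balls of radius $r$ in its members.
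\end{definition}

\subsection{Nested expanders}

\begin{definition}
A finite graph $H$ with at least one edge is \emph{$\delta$-mixing} if, for all $A,B\subseteq V(H)$, the proportion of ordered edges lying in $A\times B$ differs from $|A||B|/|V(H)|^2$ by at most $\delta$.
\end{definition}

\begin{lemma} \label{lem:mixing}
Let $H$ be $\delta$-mixing, and let $F$ be a triangle-free graph with $q$ vertices. Then every map $\chi\colon V(H)\to V(F)$ sends a proportion at most $2/3+q^2\delta$ of the edges of $H$ to edges of $F$.
\end{lemma}

\begin{proof}
Apply the definition to the pairs of fibers of $\chi$. The proportion in question exceeds by at most $q^2\delta$ the probability that two independent uniform vertices of $H$ have adjacent images. Among any three vertices of $H$, at most two of the three pairs have adjacent images. So this probability is at most $2/3$.
\end{proof}

The next lemma places copies of a graph along a random hypergraph of large girth. The method is that of Erd\H os and Hajnal \cite{EH} and of Ne\v{s}et\v{r}il and R\"odl \cite{NR}.

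\begin{lemma} \label{lem:amalgam}
Let $H$ be a finite graph with at least one edge, let $g\ge 3$, and let $0<\delta\le 1$. Then there are a $\delta$-mixing graph $H'$ and subgraphs $H^1,\dots,H^m$ isomorphic to $H$ with the following properties.
\begin{enumerate}[(1)]
\item $m\ge 2$ is a power of $2$, and $|V(H')|\le m$.
\item Every edge of $H'$ lies in some $H^i$.
\item The incidence graph, which joins each index $i$ to the vertices of $H^i$, has no cycle of length at most $2g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h=|V(H)|$, let $m$ be a large power of $2$, and put $N=\lfloor\delta^2m/10\rfloor$ and $s=\lceil\sqrt m\rceil$. Choose maps $\iota_1,\dots,\iota_{m+s}\colon V(H)\to[N]$ at random, with all values independent and uniform.

The expected number of non-injective maps is at most $(m+s)h^2/N$. Two given distinct points lie in the image of a given map with probability at most $h^2/N^2$. So for $2\le j\le g$, the expected number of cycles of length $2j$ in the incidence graph of the images is at most
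$$(m+s)^jN^j(h^2/N^2)^j=\big((m+s)h^2/N\big)^j.$$
These bounds are $O(1)$ as $m\to\infty$. Thus, with probability tending to $1$, the total number of non-injective maps and of such cycles is at most $s$.

For $A,B\subseteq[N]$, let $X_i(A,B)$ be the proportion of ordered edges of $H$ that $\iota_i$ sends into $A\times B$. These variables are independent, take values in $[0,1]$, and have mean $|A||B|/N^2$. By Hoeffding's inequality, their average differs from this mean by more than $\delta/2$ with probability at most $2e^{-\delta^2m/2}\le 2e^{-5N}$. There are $4^N$ pairs $(A,B)$, so with probability tending to $1$ this happens for none of them.

Fix an outcome in which both events occur. Delete exactly $s$ maps, including the non-injective ones and one from each short cycle. Let $H^1,\dots,H^m$ be the images of $H$ under the remaining maps, and let $H'$ be the graph on $[N]$ formed by their edges. Then (1)--(3) hold. By (3), two copies share at most one vertex, so they are edge-disjoint. Hence the proportion of ordered edges of $H'$ in $A\times B$ is the average of the remaining $X_i(A,B)$. The deletion changed this average by at most $s/m$, which is less than $\delta/2$ for large $m$.
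\end{proof}

\begin{lemma} \label{lem:cycles}
In the setting of Lemma \ref{lem:amalgam}, let $J^1,\dots,J^m$ be graphs with $V(J^i)\cap V(J^j)=V(H^i)\cap V(H^j)$ for $i\ne j$. Then the $J^i$ are edge-disjoint, and every cycle of length at most $g$ in their union lies in a single $J^i$.
\end{lemma}

\begin{proof}
Two of the graphs share at most one vertex, and so share no edge. Suppose a cycle of length at most $g$ uses more than one of them. Cut it into maximal paths that each lie in one $J^i$. The endpoints of these paths are distinct, and consecutive paths have distinct indices. So the indices and endpoints form a closed walk without backtracking in the incidence graph, of length at most $2g$. Such a walk contains a cycle, contradicting (3).
\end{proof}

We now iterate. Let $H_0=K_{4,4}$, and obtain $H_{k+1}$ from $H_k$ by Lemma \ref{lem:amalgam} with $g=k+3$ and $\delta=1/(k+1)$. By Lemma \ref{lem:cycles} and induction, each $H_k$ is triangle-free and has $2^{d_k}$ edges, for some integer $d_k\ge k+4$. It has at most $2^{d_k}$ vertices, and its non-isolated vertices have degree at least $4$. For $k\ge1$ it is $(1/k)$-mixing.

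\begin{definition}
The graph $G_k$ consists of the set $V(H_k)$ and, disjoint from it, a complete binary tree of height $d_k$. The leaves of the tree correspond bijectively to the edges of $H_k$, and each leaf is joined to the two ends of its edge. The edges of $H_k$ are not edges of $G_k$.

The bijection is arbitrary for $k=0$, and is then defined recursively. To form $G_{k+1}$, build a copy of $G_k$ on each of the $m$ copies of $H_k$ in $H_{k+1}$, using disjoint trees. Then make the $m$ roots the leaves of a further complete binary tree.
\end{definition}

Leaves have height $0$. By construction, for $j\le k$ the leaves below any node of height $d_j$ in $G_k$ correspond to the edges of a copy of $H_j$.

\begin{proposition} \label{prop:local}
In a subgraph of $G_k$ of radius at most $r$, every block has at most $|V(G_{2r})|$ vertices. Thus the class of all subgraphs of the $G_k$ has locally bounded tree-width and is nowhere dense.
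\end{proposition}

\begin{proof}
We argue by induction on $k$. The statement is clear for $k\le 2r$, so let $k\ge 2r$ and let $\Sigma\subseteq G_{k+1}$ have radius at most $r$. If $\Sigma$ avoids $V(H_{k+1})$ then it is a tree. Otherwise its tree nodes have height less than $2r\le d_k$, so its edges lie in the $m$ copies of $G_k$.

Take a breadth-first spanning tree of $\Sigma$ rooted at a center. Its fundamental cycles have length at most $2r+1\le k+3$, so each lies in one copy by Lemma \ref{lem:cycles}. Any cycle $Z$ of $\Sigma$ is a sum of fundamental cycles modulo $2$. As the copies are edge-disjoint, the part of $Z$ in any one copy has all degrees even, and so is empty or all of $Z$. Two distinct edges of a block lie on a common cycle, so each block lies in one copy of $G_k$. A block also has radius at most $r$, as measured from its vertex nearest the center of $\Sigma$. The inductive hypothesis now applies to it.

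For the second sentence, the tree-width of a graph is the maximum tree-width of its blocks. Also, for $t\ge3$, an $r$-shallow subdivision of $K_t$ is $2$-connected and has radius at most $2r+1$.
\end{proof}

\subsection{Finite quotients of Borel graphs}

\begin{lemma} \label{lem:quotient}
Let $\Gamma$ be a triangle-free Borel graph on a standard Borel space $Y$, and let $\rho$ be a Borel probability measure on the set of its ordered edges. For every $\epsilon>0$, there are a finite triangle-free graph $F$ and a Borel map $\chi\colon Y\to V(F)$ such that the set of edges sent to edges of $F$ has measure greater than $1-\epsilon$.
\end{lemma}

\begin{proof}
Identify $Y$ with a Borel subset of $2^\omega$. By inner regularity, there is a compact set $Z\subseteq 2^\omega\times2^\omega$ of ordered edges with $\rho(Z)>1-\epsilon$, and we may take $Z$ symmetric. Let $F_n$ be the image of $Z$ under truncation to $n$ digits, a symmetric relation on $2^n$.

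Suppose every $F_n$ has a closed walk of length three. Then there are pairs $(y_n^i,z_n^i)\in Z$, for $i\in\mathbb Z/3\mathbb Z$, such that $z_n^i$ and $y_n^{i+1}$ agree on their first $n$ digits. Along a subsequence these pairs converge in $Z$, and their limits form a closed walk of length three in $\Gamma$. This is impossible. So some $F_n$ has neither loops nor triangles, and we take $F=F_n$ with $\chi$ the truncation.
\end{proof}

\begin{theorem} \label{thm:neg}
No FO-convergent subsequence of $(G_k)$ has a strong modeling limit. So there is a monotone class of locally bounded tree-width, hence nowhere dense, containing an FO-convergent sequence with no strong modeling limit.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:local}, it suffices to prove the first sentence. Suppose $(M,\nu)$ is a strong modeling limit of a subsequence. Let $Y$ be the set of vertices of degree at least $4$, and let $N_i$ be the set of vertices at distance exactly $i+1$ from $Y$. Let $\Gamma$ be the graph on $Y$ in which distinct vertices are adjacent if they have a common neighbor. These are all definable, and so Borel.

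In $G_k$, the same formulas define the non-isolated vertices of $H_k$, the tree nodes of height $i$, and the edges of $H_k$. Since $G_k$ has $2^{d_k}$ leaves and at most $3\cdot2^{d_k}$ vertices, $\nu(N_0)\ge1/3$. Every sentence true in all but finitely many $G_k$ is true in $M$, so $M$ has the following properties.
\begin{enumerate}[(a)]
\item Each vertex of $N_i$ has exactly one neighbor in $N_{i+1}$. Each vertex of $N_{i+1}$ has exactly two neighbors in $N_i$, which we call its children.
\item Each $x\in N_0$ has exactly two neighbors in $Y$, which form an edge $e(x)$ of $\Gamma$.
\item $\Gamma$ is triangle-free.
\item For each $j$ and each $z\in N_{d_j}$, the map $e$ sends the $2^{d_j}$ descendants of $z$ in $N_0$ bijectively onto the edges of a copy of $H_j$, ignoring isolated vertices.
\end{enumerate}

Fix a Borel linear order on $M$. We use it to order each pair $e(x)$, and to define maps $s_0,s_1\colon N_{i+1}\to N_i$ giving the smaller and the larger child. These maps have analytic graphs, so they are Borel \cite[14.12]{Kechris}. The maps $s_0,s_1$ are injective, so they send Borel sets to Borel sets \cite[15.1]{Kechris}.

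\medskip
\noindent\textbf{Claim.} Let $B\subseteq N_0$ be Borel, and for $z\in N_i$ let $\beta_i(z)$ be the number of descendants of $z$ in $B$. Then $\nu(B)=\int_{N_i}\beta_i\,d\nu$.

\medskip
\noindent\emph{Proof of Claim.} For $i=0$, $\beta_0$ is the indicator of $B$. For Borel $A\subseteq N_{i+1}$, the edges between $A$ and $s_0(A)$ form a perfect matching. As $M$ is strong, $\nu(s_0(A))=\nu(A)$, and likewise for $s_1$. The images of $s_0$ and $s_1$ partition $N_i$, so
$$\int_{N_i}\beta_i\,d\nu=\int_{N_{i+1}}(\beta_i\circ s_0+\beta_i\circ s_1)\,d\nu=\int_{N_{i+1}}\beta_{i+1}\,d\nu,$$
and the Claim follows by induction. \hfill$\lozenge$

\medskip
Taking $B=N_0$ gives $\nu(N_0)=2^i\nu(N_i)$. Now let $\rho$ be the image under $e$ of the normalized restriction of $\nu$ to $N_0$. Apply Lemma \ref{lem:quotient} with $\epsilon=1/4$ to obtain $F$ and $\chi$. Let $B$ be the set of $x\in N_0$ such that $\chi$ sends $e(x)$ to an edge of $F$. Then $\nu(B)>\frac34\nu(N_0)$.

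Let $j=12|V(F)|^2$. Since $H_j$ is $(1/j)$-mixing, (d) and Lemma \ref{lem:mixing} give $\beta_{d_j}\le\frac34\cdot2^{d_j}$ everywhere on $N_{d_j}$. By the Claim,
$$\nu(B)\le\tfrac34\cdot2^{d_j}\nu(N_{d_j})=\tfrac34\nu(N_0),$$
a contradiction.
\end{proof}

\begin{remark}
Like the example in \cite[Section 4]{BL}, the disjoint union of the $G_k$ has no distal expansion. Suppose $A,B\subseteq V(H_k)$ each contain a proportion greater than $k^{-1/2}$ of the vertices. By mixing, there is an edge of $H_k$ between $A$ and $B$, and also one inside $A$. As $H_k$ is triangle-free, the pair $(A,B)$ is neither complete nor anticomplete. So the relation of having a common neighbor fails the strong Erd\H os--Hajnal property, which a distal expansion would imply \cite{CS}.
\end{remark}

\begin{question}
Let $\CC$ be a nowhere dense class with a distal expansion. Does every FO-convergent sequence from $\CC$ have a strong modeling limit?
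\end{question}

\section{Indiscernible copies and mass transport}

In this section we prove Theorem \ref{thm:posintro}. We first expand the graphs so that each point has a single place of attachment to any finite set. We then build a Borel model of the limit theory out of labelled types, and finally show that a random point of this model has enough copies for mass transport to hold.

\begin{definition}
A graph class $\CC$ has \emph{structurally bounded expansion} if there are a formula $\eta(x,y)$ and a class $\DD$ of graphs of bounded expansion, equipped with finitely many unary predicates including one named $P$, such that each member of $\CC$ is the graph defined by $\eta$ on $P(D)$ for some $D\in\DD$.
\end{definition}

These are the first-order transductions of classes of bounded expansion \cite{GKN}. The copying step of a transduction preserves bounded expansion, so it can be absorbed into $\DD$.

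For the rest of the section, fix an FO-convergent sequence from such a class. Let $D_n\in\DD$ define its $n$th term, and let $\mu_n$ be the uniform measure on $P(D_n)$.

\subsection{Expansions by unary functions}

A class of bounded expansion has bounded degeneracy, so its members have orientations of bounded out-degree. The only other result we need is closure under transitive fraternal augmentation.

\begin{fact}[{\cite[Section 5]{NO08}}] \label{fact:aug}
Consider a class of finite directed graphs of bounded out-degree, whose underlying graphs have bounded expansion. In each, add an edge between any two vertices that are the ends of a directed path of length two, or that are out-neighbors of a common vertex. The resulting class of graphs has bounded expansion.
\end{fact}

The use of such augmentations to eliminate quantifiers in a language of unary functions comes from \cite{DKT} and \cite{KS}. We will obtain the elimination from a back-and-forth argument, since the same argument shows that our Borel structure is a model.

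\begin{lemma} \label{lem:expand}
There are a countable language $L$ of unary function symbols and unary predicates, and $L$-structures $A_n$ on the vertex sets of the $D_n$, with the following properties. The language contains the predicates of $\DD$, a symbol for the identity, and a symbol for a constant function. One $L$-formula defines the edge relation of every $D_n$. Moreover, for all function symbols $f,g$, all predicates $Q$ and all $m\ge1$, the following hold in every $A_n$, with witnessing symbols that do not depend on $n$.
\begin{enumerate}[(1)]
\item A function symbol names $f\circ g$, and each formula in one free variable is equivalent to a predicate.
\item There are $h_1,\dots,h_d$ such that for each $x$, some $i$ satisfies $f(x)=h_i(g(x))$ or $g(x)=h_i(f(x))$.
\item There are $h_1,\dots,h_m$ such that for each $z$, if $Q\cap f^{-1}(z)$ has at most $m$ elements then it is contained in $\{h_1(z),\dots,h_m(z)\}$.
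\item There are constant functions $c_1,\dots,c_m$ whose values include every $z$ with $\mu_n(f^{-1}(z))\ge1/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Orient the $D_n$ with bounded out-degree, and take functions listing the out-neighbors of each vertex. Here and below, a function with nothing to list at $x$ takes the value $x$. Add the identity and a constant function.

We meet the requirements one at a time, adding finitely many symbols for each. Throughout, we maintain that the digraphs with arcs $(x,f(x))$, for $f$ in the current finite language, have underlying graphs of bounded expansion.

New predicates do not affect this, and naming $f\circ g$ preserves it by Fact \ref{fact:aug}. For (2), the same Fact allows us to add all the edges $f(x)g(x)$. We orient these with bounded out-degree, and let the $h_i$ consist of the identity and functions listing the out-neighbors. For (3), let the $h_i$ list $Q\cap f^{-1}(z)$ whenever it has at most $m$ elements. This creates no new edges. For (4), there are at most $m$ elements to name, and joining boundedly many vertices to all others preserves bounded expansion.

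Each new symbol creates countably many requirements, so all of them can be met in $\omega$ steps.
\end{proof}

Since the original sequence converges, we may pass to a subsequence. So we assume that each $L$-sentence is eventually true or eventually false in the $A_n$, and that $\mu_n(Q)$ converges for each predicate $Q$. Let $T$ be the complete theory of the eventually true sentences. It includes (1)--(3). Let $S=S_1(T)$, and let $\mu$ be the Borel probability measure on $S$ with $\mu(Q)=\lim\mu_n(Q)$.

Let $\FF$ be the set of function symbols, and call a symbol \emph{constant} if $T$ says it is. For a subset $B$ of an $L$-structure, let $\cl(B)$ be the substructure it generates.

\begin{definition}
A non-empty $L$-structure is \emph{admissible} if each constant symbol defines a constant function on it, and $\cl(b)$ embeds in a model of $T$ for each element $b$.
\end{definition}

In an admissible structure, $\cl(b)=\{f(b):f\in\FF\}$. The predicates true of $b$ determine a type $\tp(b)\in S$, which in turn determines $(\cl(b),b)$ up to isomorphism. We write $K$ for the set of values of constant symbols. It is the least non-empty substructure, and its isomorphism type depends only on $T$.

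\begin{lemma} \label{lem:attach}
Let $b,a_1,\dots,a_k$ be elements of an admissible structure.
\begin{enumerate}[(1)]
\item The substructures of $\cl(b)$ are linearly ordered by inclusion.
\item There is an $i$ such that $\cl(b)\cap\cl(a_1,\dots,a_k)=\cl(b)\cap\cl(a_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:expand}(2), of any two elements of $\cl(b)$, one lies in the closure of the other. This gives (1). For (2), $\cl(a_1,\dots,a_k)$ is the union of the $\cl(a_i)$, so take $i$ with $\cl(b)\cap\cl(a_i)$ largest.
\end{proof}

\begin{definition}
An admissible structure $N$ has the \emph{extension property} if, whenever $B\cup\cl(b)$ is admissible and $B$ is a non-empty finitely generated substructure, every embedding $\sigma\colon B\to N$ extends to $B\cup\cl(b)$.
\end{definition}

As the language is unary, to extend $\sigma$ it suffices to find $b'\in N$ with $\tp(b')=\tp(b)$ such that, for all $f\in\FF$,
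\begin{equation}\tag{$*$}
f(b')=\sigma(f(b))\text{ if }f(b)\in B,\qquad f(b')\notin\sigma(B)\text{ if }f(b)\notin B.
\end{equation}

\begin{lemma} \label{lem:satext}
Every $\aleph_1$-saturated $\C\models T$ has the extension property.
\end{lemma}

\begin{proof}
We may assume $b\notin B$. By saturation, it is enough to satisfy finitely many of the conditions on $b'$. So fix a predicate $Q_0\in\tp(b)$, symbols $g_1,\dots,g_r$ with $g_i(b)\in B$, symbols $t_1,\dots,t_s$ with $t_j(b)\notin B$, and a finite $E\subseteq\sigma(B)$. Adding a constant symbol and the identity, we may assume $r,s\ge1$. We need $b'\in Q_0$ with $g_i(b')=\sigma(g_i(b))$ and $t_j(b')\notin E$ for all $i,j$.

By Lemma \ref{lem:attach}(1), choose $g$ among the $g_i$ so that $z=g(b)$ has the largest closure. Likewise choose $t$ among the $t_j$ so that $w=t(b)$ has the smallest closure. Since $\cl(z)\subseteq B$, we have $w\notin\cl(z)$, and so $z\in\cl(w)$. Thus there are symbols $u_i,v_j,h$ such that $\tp(b)$ contains
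$$g_i(x)=u_i(g(x)),\qquad t(x)=v_j(t_j(x)),\qquad g(x)=h(t(x)).$$
Shrinking $Q_0$, we may assume it implies these equations.

Let $Q(y)$ be the predicate equivalent to $\exists x\,(Q_0(x)\wedge t(x)=y)$. In a model of $T$ containing $\cl(b)$, the set $Q\cap h^{-1}(z)$ contains $w$. As $w\notin\cl(z)$, it is infinite by Lemma \ref{lem:expand}(3). Since $\tp(\sigma(z))=\tp(z)$, the set $Q\cap h^{-1}(\sigma(z))$ is infinite in $\C$.

Choose $w'$ in this set and outside $\bigcup_jv_j(E)$, and choose $b'\in Q_0$ with $t(b')=w'$. Then $g(b')=h(w')=\sigma(z)$, so $g_i(b')=u_i(\sigma(z))=\sigma(g_i(b))$. Also $v_j(t_j(b'))=w'$, so $t_j(b')\notin E$.
\end{proof}

\subsection{A Borel model}

The next construction adapts the Bernoulli graphing of a limit of bounded degree graphs (see \cite[Chapter 18]{Lovasz}). A point carries labels on its closure only, and not on its whole connected component.

\begin{definition}
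A \emph{labelled type} is a type $p\in S$ together with a map $\ell\colon\cl(x)\to[0,1]$, for $x$ realizing $p$, that is zero exactly on $K$ and is injective outside $K$. We identify it with the point $(p,(\ell(f(x)))_{f\in\FF})$ of $S\times[0,1]^\FF$.

Let $U$ be the set of labelled types, made into an $L$-structure as follows. For $u=(p,\ell)$, the predicate $Q$ holds of $u$ if $Q\in p$. The point $f(u)$ is the type of $f(x)$, together with the restriction of $\ell$ to $\cl(f(x))$. We call $\lambda(u)=\ell(x)$ the \emph{label} of $u$.
\end{definition}

The set $U$ is Borel in $S\times[0,1]^\FF$, and its functions and predicates are Borel.

\begin{lemma} \label{lem:Uext}
The structure $U$ is admissible and has the extension property.
\end{lemma}

\begin{proof}
Let $u=(p,\ell)$ and let $x$ realize $p$. The map $f(x)\mapsto f(u)$ from $\cl(x)$ onto $\cl(u)$ is well defined, commutes with the functions, and preserves and reflects the predicates. It is injective, because elements outside $K$ are distinguished by their labels and elements of $K$ by their types. So it is an isomorphism, and it carries $\ell$ to $\lambda$. If $c$ is a constant symbol, then $c(u)$ is a fixed type with the zero labelling. Thus $U$ is admissible.

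Now let $B=\cl(a_1,\dots,a_k)$, let $B\cup\cl(b)$ be admissible, and let $\sigma\colon B\to U$ be an embedding. Put $V=B\cap\cl(b)$, which contains $K$, and label $V$ by $\lambda\circ\sigma$. By Lemma \ref{lem:attach}(2), $V$ lies in a single $\cl(a_i)$, so this labelling is injective outside $K$. Give the elements of $\cl(b)\setminus V$ distinct non-zero labels that do not occur on the countable set $\sigma(B)$. This defines $b'\in U$ with $\tp(b')=\tp(b)$.

If $f(b)\in V$, then $f(b')$ and $\sigma(f(b))$ have the same type and the same labelling, so they are equal. Otherwise $f(b')$ has a new label, so it is not in $\sigma(B)$. Thus $(*)$ holds.
\end{proof}

\begin{proposition} \label{prop:model}
The theory $T$ eliminates quantifiers, $U\models T$, and every definable subset of every $U^k$ is Borel.
\end{proposition}

\begin{proof}
Let $\C\models T$ be $\aleph_1$-saturated, and let $N$ be $\C$ or $U$. Consider the isomorphisms between non-empty finitely generated substructures of $N$ and of $\C$. There is at least one, namely on $K$, and by Lemmas \ref{lem:satext} and \ref{lem:Uext} they form a back-and-forth system. The case $N=\C$ gives quantifier elimination for formulas with at least one free variable, which is all we use. The case $N=U$ gives $U\models T$. Finally, quantifier-free definable sets in $U$ are Borel.
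\end{proof}

Let $\nu$ be the distribution of the following random point of $U$. Choose $p\in S$ according to $\mu$, and give the elements of $\cl(x)\setminus K$ independent uniform labels. This is a Borel probability measure concentrated on $P(U)$.

\begin{lemma} \label{lem:pairing}
For every $L$-formula $\phi(x_1,\dots,x_k)$, we have $\mu_n^{\otimes k}(\phi(A_n))\to\nu^{\otimes k}(\phi(U))$.
\end{lemma}

\begin{proof}
For sentences this holds since $U\models T$. For Boolean combinations of formulas in one variable each, it holds by the choice of $\mu$. Any other formula is equivalent, in $U$ and in $A_n$ for large $n$, to a Boolean combination of such formulas and of equations $f(x_i)=g(x_j)$ with $i\ne j$. So it suffices to approximate each equation $f(x)=g(y)$.

Given $m$, take $c_1,\dots,c_m$ for $f$ as in Lemma \ref{lem:expand}(4), and let
$$\theta(x,y)=\bigvee_{s\le m}\big(f(x)=c_s(x)\wedge g(y)=c_s(y)\big).$$
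This implies the equation. We claim that the two differ with probability at most $1/m$, both in $A_n$ and in $U$.

Fix $y$ and put $z=g(y)$. If $z$ is the value of some $c_s$, the two formulas agree. Otherwise we must bound the measure of $f^{-1}(z)$. In $A_n$ it is less than $1/m$, by the choice of the $c_s$. In $U$, if $z\notin K$ then $f^{-1}(z)$ is null, since a given non-zero label occurs with probability $0$. If $z$ is the value of a constant symbol $c$, then for large $n$ the value of $c$ in $A_n$ differs from those of the $c_s$. Hence $\nu(f^{-1}(z))=\lim\mu_n(f(x)=c(x))\le1/m$.

This proves the claim, and we finish by letting $m\to\infty$.
\end{proof}

\subsection{The exceptional copy}

For $u,v\in U$, write $u\sim v$ if $\cl(u)=\cl(v)$.

\begin{definition}
For $u\in U\setminus K$, the \emph{base} of $u$ is
$$D(u)=\{z\in\cl(u):u\notin\cl(z)\}.$$
A \emph{copy} of $u$ is a point $u'$ of the same type such that $f(u')=f(u)$ whenever $f(u)\in D(u)$.
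\end{definition}

The base is a substructure containing $K$, and whether $f(u)\in D(u)$ depends only on $f$ and $\tp(u)$. So the copies of $u$ are the points obtained by changing the labels on $\cl(u)\setminus D(u)$, and they all have base $D(u)$. The following resembles the Cut Lemma of \cite{BL}.

\begin{lemma}[Cut Lemma for copies] \label{lem:cut}
Let $u\in U\setminus K$ and $v\in U$.
\begin{enumerate}[(1)]
\item Any set of pairwise $\sim$-inequivalent copies of $u$ is indiscernible over $D(u)$.
\item The copies of $u$ that lie in $\cl(v)$ are all $\sim$-equivalent.
\item The copies of $u$ that lie outside $\cl(v)$ all have the same type over $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each element of $\cl(u')\setminus D(u)$ is $\sim$-equivalent to the copy $u'$. So the closures of inequivalent copies meet exactly in $D(u)$, and (1) follows by quantifier elimination.

(2) Let $u',u''\in\cl(v)$ be copies. By Lemma \ref{lem:attach}(1), we may assume $u'\in\cl(u'')$. Since $u'\notin D(u')=D(u'')$, we have $u'\sim u''$.

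(3) Let $u'\notin\cl(v)$ be a copy. Then $\cl(u')\cap\cl(v)\subseteq D(u)$. So $f(u')=g(v)$ holds if and only if $f(u)\in D(u)$ and $f(u)=g(v)$. This condition does not depend on $u'$, and we again finish by quantifier elimination.
\end{proof}

For $u\notin K$, let $\nu_u$ be the distribution of the copy obtained by resampling the labels on $\cl(u)\setminus D(u)$. It has no atoms, since the label of $u$ itself is resampled.

\begin{lemma} \label{lem:measure}
\leavevmode
\begin{enumerate}[(1)]
\item If $A\subseteq U$ is Borel, then $\nu_u(A)>0$ for almost every $u\in A\setminus K$.
\item For almost every $u$, every $v\in P(U)$ with $u\in\cl(v)$ satisfies $u\sim v$.
\item The restriction of $\sim$ to $P(U)$ is the disjoint union of the graphs of countably many measure-preserving Borel partial bijections.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On $U\setminus K$, the measures $\nu_u$ are the conditional distributions of $\nu$ given the type and the labels on the base. The set $Z=\{u\notin K:\nu_u(A)=0\}$ is Borel and is determined by these data. Hence $\nu(A\cap Z)=\int_Z\nu_u(A)\,d\nu(u)=0$.

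(2) Fix $f$ and $m$. In $A_n$, the elements with more than $m$ preimages in $P$ under $f$ have measure at most $1/m$, since their sets of preimages are disjoint and $\mu_n$ is uniform on $P$. The same bound holds in $U$ by Lemma \ref{lem:pairing}. So for almost every $u$, each set $P\cap f^{-1}(u)$ is finite, and thus lies in $\cl(u)$ by Lemma \ref{lem:expand}(3).

(3) For $f,g\in\FF$, let $X_{f,g}$ be the set defined by $P(x)\wedge P(f(x))\wedge g(f(x))=x$. Then $f$ is a bijection from $X_{f,g}$ onto $X_{g,f}$ with inverse $g$, and the graphs of these bijections have union the restriction of $\sim$ to $P(U)$.

In $A_n$, this bijection preserves $\mu_n$. So for every predicate $Q$ we have $\mu(X_{f,g}\cap f^{-1}(Q))=\mu(X_{g,f}\cap Q)$. That is, the induced map on types preserves $\mu$. For $u\in X_{f,g}$ we have $\cl(f(u))=\cl(u)$, so $f$ only re-indexes the independent labels. Thus it preserves $\nu$. Enumerating these bijections and shrinking their domains makes the graphs disjoint.
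\end{proof}

\begin{theorem} \label{thm:pos}
Let $\CC$ be a graph class of structurally bounded expansion. Then every FO-convergent sequence from $\CC$ has a modeling limit in which every definable binary relation satisfies the mass transport principle. In particular, it has a strong modeling limit.
\end{theorem}

\begin{proof}
Let $M$ be the graph defined by $\eta$ on $P(U)$, with the measure $\nu$. A formula about graphs translates into an $L$-formula by substituting $\eta$ for adjacency and relativizing to $P$. So $M$ is a modeling by Proposition \ref{prop:model}, and it is a limit of the given sequence by Lemma \ref{lem:pairing}.

Let $R$ be a definable binary relation on $M$, and let $A,B,a,b$ be as in the mass transport principle. Let $A_0\subseteq A$ be a Borel set of the same measure. Let $A_1\subseteq A_0$ be a Borel set of the same measure, such that every $u\in A_1$ satisfies the conclusion of Lemma \ref{lem:measure}(2), and every $u\in A_1\setminus K$ has $\nu_u(A_0)>0$.

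\medskip
\noindent\textbf{Claim.} If $u\in A_1$, $v\in B$ and $R(u,v)$, then $u\sim v$.

\medskip
\noindent\emph{Proof of Claim.} By the choice of $A_1$, it suffices to show $u\in\cl(v)$. Suppose not. Then $u\notin K$, so $\nu_u(A_0)>0$. As $\nu_u$ has no atoms and $\cl(v)$ is countable, $A$ contains infinitely many copies $u'$ of $u$ outside $\cl(v)$. By Lemma \ref{lem:cut}(3), they all satisfy $R(u',v)$. But $v$ is related to at most $b$ elements of $A$. \hfill$\lozenge$

\medskip
Let $(\gamma_i)$ be the partial bijections from Lemma \ref{lem:measure}(3). Let $W_i$ be the set of $u\in A_1$ in the domain of $\gamma_i$ with $\gamma_i(u)\in B$ and $R(u,\gamma_i(u))$. These sets are measurable, since the $\gamma_i$ preserve null sets. By the Claim, each point of $A_1$ lies in at least $a$ of the $W_i$. Since the graphs of the $\gamma_i$ are disjoint, each point of $B$ lies in at most $b$ of the sets $\gamma_i(W_i)\subseteq B$. Therefore
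$$a\nu(A)=a\nu(A_1)\le\sum_i\nu(W_i)=\sum_i\nu(\gamma_i(W_i))\le b\nu(B).\qedhere$$
\end{proof}

\begin{corollary} \label{cor:planar}
Let $\CC$ be a graph class that excludes a topological minor (for example, a class of planar graphs), or that is monadically stable and has bounded twin-width. Then every FO-convergent sequence from $\CC$ has a strong modeling limit.
\end{corollary}

\begin{proof}
A class excluding a topological minor has bounded expansion \cite{NO08}. A monadically stable class of bounded twin-width is a transduction of a class of bounded twin-width that excludes some $K_{t,t}$ as a subgraph \cite{GPT}, and such a class has bounded expansion \cite{TW2}. In both cases Theorem \ref{thm:pos} applies.
\end{proof}

For monotone classes, Theorems \ref{thm:neg} and \ref{thm:pos} show that bounded expansion is sufficient for strong modeling limits and that nowhere denseness is not. They do not show that bounded expansion is necessary. Our counterexample relies on cycles of bounded length, which suggests the following test case.

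\begin{question}
Does every FO-convergent sequence of graphs with girth tending to infinity have a strong modeling limit?
\end{question}

\end{document}
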